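\documentclass[twocolumn,pre,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Eqn}[1]{Eq.~(\ref{#1})}
\newcommand{\Eqns}[1]{Eqs.~(\ref{#1})}
\newcommand{\Sec}[1]{Sec.~\ref{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{On a topological obstruction to permanent synchronization in
unidirectionally coupled pendula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the synchronization of two damped, periodically forced
pendula can survive weak noise. For an explicit region of couplings,
which contains velocity coupling of every strength, we prove that
permanent synchronization requires the master to be phase locked to its
drive. If it is not locked, then almost surely the error returns
forever to a size independent of the noise level, however negative the
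conditional Lyapunov exponents (CLEs) may be. No hyperbolicity is
assumed, and the region is sharp up to its boundary. For the pendula of
Baker, Blackburn and Smith we show that an unlocked master and its slave
come arbitrarily close to antiphase again and again, throughout the
range of couplings in which permanent synchronization has been inferred
from the CLEs.
\end{abstract}
\maketitle

\section{Introduction}

The standard test for the synchronization of a master and a slave is
that the conditional Lyapunov exponents (CLEs) be negative
\cite{pecora}. Its reliability has been disputed for coupled pendula.
Baker, Blackburn and Smith \cite{baker} argued that such pendula
synchronize only intermittently. Grassberger \cite{grass} replied that
there is an ordinary threshold where the largest CLE changes sign (see
also Ref.~\cite{rim}). Muruganandam, Parthasarathy and Lakshmanan
\cite{muru1,muru2} added tiny noise to their simulations and proposed a
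qualitative rule: synchronization is intermittent when the largest CLE
is near zero, and permanent when it is sufficiently negative. The
general theory of bubbling \cite{abs,gauthier,hunt} teaches that
robustness to noise depends on the transverse exponents of \emph{all}
invariant measures on the attractor. In practice one tests this by
computing periodic orbits or finite-time exponents, for one set of
parameters at a time \cite{tirabassi}. Such a test does not tell us
whether some other coupling would remove the bursts.

In this paper we answer that question for pendula with arbitrary
periodic forcing. We show that a transversely unstable invariant measure
is forced on the system by the fact that its coordinate is an angle. One
and the same measure is unstable for a whole unbounded region of
couplings, and a noisy master can avoid it only by locking to the drive.
This replaces the rule of Ref.~\cite{muru2} by a rigorous condition on
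the master alone. To our knowledge neither this obstruction nor its
sharp range has been given before. The tools come from the theory of
Birkhoff attractors \cite{birkhoff,ahv} and of action minimizing orbits
in damped systems \cite{maro}, and are credited where they are used.

In \Sec{sec2} we describe the model and state the results.
\Sec{sec3} constructs the unstable measure. In \Sec{sec4} we deduce the
behaviour under noise, show that the range of couplings cannot be
enlarged, and treat the parameters of Refs.~\cite{baker,muru2}.
\Sec{sec5} contains a summary and the questions left open.

\section{Coupled pendula and the conditions for synchronization}
\label{sec2}

We consider the system
\begin{subequations}
\label{model}
\begin{align}
\ddot\theta_m+\gamma\dot\theta_m+g(\theta_m,t)&=0,\label{master}\\
\ddot\theta_s+\gamma\dot\theta_s+g(\theta_s,t)
 &=c\,[g(\theta_s,t)-g(\theta_m,t)]\nonumber\\
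 &\quad+b\,(\dot\theta_m-\dot\theta_s).
\end{align}
\end{subequations}
Here $\gamma>0$, and $g$ is a smooth function with period $2\pi$ in
$\theta$ and period $T=2\pi/\Omega$ in $t$. The choice
$g=\sin\theta-F\cos\Omega t$, $b=0$ gives the pendula of
Ref.~\cite{baker}. (The restoring terms $\sin\theta$ are missing from
the equations as printed in Ref.~\cite{muru2}.) The constant $b$
describes velocity coupling, such as a resistive link between Josephson
junctions. Put
\begin{equation}
k=1-c,\qquad \Gamma=\gamma+b,
\end{equation}
and assume $\Gamma>0$. The difference $\delta=\theta_s-\theta_m$ obeys
\begin{equation}
\ddot\delta+\Gamma\dot\delta
+k\,[g(\theta_m+\delta,t)-g(\theta_m,t)]=0.
\label{diff}
\end{equation}
The transverse exponents of an ergodic invariant measure of the master
are the Lyapunov exponents of
\begin{equation}
\ddot\xi+\Gamma\dot\xi+kq\,\xi=0,\qquad q(t)=g_\theta(\theta_m(t),t).
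\label{lin}
\end{equation}
The CLEs are those of the measure seen along typical orbits. We assume
throughout that
\begin{equation}
q\not\equiv0\quad\text{on every solution of \Eqn{master}}.
\label{nondeg}
\end{equation}
For $g=\sin\theta-p(t)$ this excludes only the constant torques
$p\equiv\pm1$. We write $G=\max|g|$ and $L=\max|g_{\theta\theta}|>0$.

To formulate the results we need three notions.
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
\begin{enumerate}
\item \emph{Noise.} As in Ref.~\cite{muru2}, small kicks are added at
regular steps. Fix an integer $\ell\ge1$ and a level $\sigma>0$. At the
times $jT/\ell$, $j\ge1$, each of the four variables receives an
independent kick, uniform on $[-\sigma,\sigma]$. We measure the error by
the distance $\Delta(t)$ from $\delta(t)$ to $2\pi\mathbb Z$. Permanent
synchronization requires that $\limsup_{t\to\infty}\Delta$ be small when
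$\sigma$ is small.

\item \emph{Phase locking.} The master is phase locked if, for some
rational $\rho$, the unwound angle satisfies
$\sup_{t\ge0}|\theta_m(t)-\rho\Omega t|<\infty$. A pendulum whose angle
diffuses is not locked. Chaotic motion of both kinds is familiar from
experiment \cite{dhum}.

\item \emph{The Birkhoff attractor.} Let $f$ be the noiseless
stroboscopic map of the master on the cylinder of states
$(\theta,\dot\theta)$ at $t=0$. Let $\E^\pm$ be the sets of states for
which $\dot\theta\to\pm\infty$ as $t\to-\infty$. The Birkhoff attractor
\cite{birkhoff} is the $f$-invariant set
$\B=\overline{\E^+}\cap\overline{\E^-}$.
\end{enumerate}

The region of couplings that concerns us is
\begin{equation}
0<k\le1,\qquad a^2:=\tfrac14(\Gamma^2-k\gamma^2)>0.
\label{region}
\end{equation}
It contains all pairs with $0\le c<1$ and $b\ge0$, except the uncoupled
one.

\begin{theorem}\label{t1}
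The Birkhoff attractor carries an ergodic invariant measure $\nu$,
independent of $b$ and $c$, whose largest Lyapunov exponent $\lambda_0$
is non-negative. For every coupling in the region (\ref{region}) its
largest transverse exponent $\lambda$ satisfies
\begin{equation}
\lambda>0,\qquad
\lambda(\lambda+\Gamma)\ge k\,\lambda_0(\lambda_0+\gamma).
\label{main}
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Assume (\ref{region}). For every $\sigma>0$, every $\ell$ and every
initial state, with probability one either the master is phase locked or
\begin{equation}
\limsup_{t\to\infty}\Delta(t)\ge\eta_0:=
\min\Big\{\pi,\frac{2a^2\lambda}{kL(2\lambda+\Gamma)}\Big\}>0.
\label{eta0}
\end{equation}
\end{theorem}

Note that $\eta_0$ does not depend on the noise, and that the CLEs do
not enter. Outside the closure of the region the conclusion is false.

\begin{theorem}\label{t3}
Suppose that $k<0$, or $k>1$, or $\Gamma^2<k\gamma^2$. Then there is a
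pendulum with constant torque, having a rotating limit cycle, with the
following property. Given $\eta>0$, if $\sigma$ is small and both
pendula start near the same point of the cycle, then
$|\delta|+|\dot\delta|<\eta$ for all $t\ge0$, although almost surely the
master is not phase locked. The largest CLE can be taken arbitrarily
close to zero.
\end{theorem}

Finally, Ref.~\cite{muru2} reports permanent synchronization for
$0.89\le c\le0.94$ in the system
\begin{equation}
g=\sin\theta-1.2\cos(t/2),\qquad\gamma=0.2,\qquad b=0.
\label{bbs}
\end{equation}

\begin{theorem}\label{t4}
For the system (\ref{bbs}), $\B$ contains a periodic orbit whose largest
transverse exponent obeys $\lambda(\lambda+0.2)\ge0.444\,(1-c)$,
$\lambda>0$, for all $c<1$. If $0.89\le c<1$, then Theorem~\ref{t2}
holds with $\eta_0$ replaced by its largest possible value $\pi$.
\end{theorem}

\section{Nature of the transverse exponents on the Birkhoff attractor}
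\label{sec3}

In this section there is no noise, and $\theta$ denotes the master. We
first locate a family of orbits inside $\B$, then select a measure on
them, and finally compute its transverse exponent.

\subsection{Minimizing orbits}
\label{sec3a}

Since $|g|\le G$, a state with $\pm\dot\theta>G/\gamma$ at some time has
$\dot\theta\to\pm\infty$ in backward time. Let
$V(\theta,t)=\int_0^\theta g(x,t)\,dx$, which grows at most linearly.
For real $N$ consider the action
\begin{equation}
I_N[\theta]=Ne^{\gamma t_0}\theta(t_0)
+\int_{t_0}^{t_1}e^{\gamma t}\big[\tfrac12\dot\theta^2-V\big]dt,
\label{action}
\end{equation}
with $\theta(t_1)$ prescribed and $\theta(t_0)$ free. It is coercive, so
a minimizer exists. A minimizer solves \Eqn{master} with
$\dot\theta(t_0)=N$, and hence $|\dot\theta|\le|N|+G/\gamma$. Its
restriction to $[t_0,s]$ is a minimizer for its own end point.
Translation of $\theta$ by $2\pi$, or of $t$ by $T$, takes minimizers to
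minimizers.

We call a solution with bounded velocity \emph{minimizing up to $s$} if
it minimizes the integral in \Eqn{action}, taken over $(-\infty,s]$,
among Lipschitz curves with the same value at $s$. It is
\emph{minimizing} if this holds for every $s$.

Such solutions arise as limits. Fix $N$, and let $\theta_n$ be
minimizers on intervals with $t_0\to-\infty$ and $t_1\ge s$, with
$\theta_n(s)$ bounded. By the velocity bound a subsequence converges,
locally with its derivative, to a solution $\theta$. Given a Lipschitz
curve $\chi$ with $\chi(s)=\theta(s)$, compare $\theta_n$ with
$\chi+\theta_n(s)-\theta(s)$. The boundary terms tend to zero and the
integrals converge by dominated convergence. Thus $\theta$ is minimizing
up to $s$.

We now show that \emph{the state at $t=0$ of a minimizing solution
$\theta$ lies in $\B$}. For autonomous Tonelli systems the corresponding
fact is due to Arnaud, Humili\`ere and Viterbo \cite{ahv}; here a direct
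argument is available. Take $N=\pm(1+G/\gamma)$ and minimize $I_N$ on
$[-n,0]$ with end point $\theta(0)$. The final states of these
minimizers lie in $\E^\pm$. A subsequence converges to a solution $\chi$
that is minimizing up to $0$, with $\chi(0)=\theta(0)$. The curve equal
to $\chi$ for $t\le0$ and to $\theta$ on $[0,1]$ has the same action as
$\theta$. It is therefore a minimizer on $(-\infty,1]$, and has no
corner. Hence $\dot\chi(0)=\dot\theta(0)$, and the state of $\theta$
belongs to $\overline{\E^\pm}$ for both signs.

\subsection{A measure with a non-negative exponent}

Let $\Phi_n(y)$ be the angle at time $n$ of the pendulum released from
rest at the angle $y$ at time $0$. Let $Y_n$ be the compact set of those
$y$ on the circle for which this motion minimizes $I_0$ on $[0,n]$.
Every end point has a minimizer, so $\Phi_n(Y_n)$ is the whole circle.
Therefore $\int_{Y_n}|\Phi_n'|\,dy\ge2\pi$, and some $y_n\in Y_n$ has
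$|\Phi_n'(y_n)|\ge1$. This is the step at which the topology acts.

Along the orbit of $y_n$, the derivative $J=\partial\theta/\partial y$
solves $\ddot J+\gamma\dot J+qJ=0$ with $J(0)=1$, $\dot J(0)=0$. It has
no zero in $[0,n)$. Otherwise $J$, continued by zero after its first
zero, would be a null direction with a corner of the non-negative second
variation, which is impossible (Jacobi's condition). Hence $J(n)\ge1$,
and $w=\dot J/J$ satisfies on $[0,n)$
\begin{equation}
\dot w+w^2+\gamma w+q=0,\qquad w(0)=0.
\label{ric}
\end{equation}
With $M_0^2=\max|g_\theta|$, this equation gives $w\le M_0$. It also
gives $w\ge-M_1$ on $[0,n-1]$, with $M_1$ independent of $n$, because a
sufficiently negative solution blows up within unit time. Moreover
\begin{equation}
\int_0^{n-1}w\,dt=\ln J(n-1)\ge-M_0 .
\end{equation}

Consider the time averages over $[0,n-1]$ of the point
$(\theta\bmod2\pi,\dot\theta,t\bmod T,w)$, which stays in a fixed
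compact set. A subsequence converges to a probability measure that is
invariant under \Eqns{master} and (\ref{ric}) and gives $w$ a
non-negative mean. Every point of its support is a limit of points taken
at times $t_n$ with $t_n\to\infty$ and $n-t_n\to\infty$. By
\Sec{sec3a}, its orbit is minimizing and passes through $\B$.

Choose an ergodic component $\nu$ in which the mean of $w$ is
non-negative, and denote its averages by $\av{\cdot}$. The Lyapunov
exponents of the master are $\av w$ and $-\gamma-\av w$, so
\begin{equation}
\lambda_0=\av w\ge0.
\end{equation}

\subsection{The transverse exponent}

The substitution $\psi=e^{\Gamma t/2}\xi$ turns \Eqn{lin} into
$\ddot\psi=U\psi$, where $U=\Gamma^2/4-kq$. With $S=w+\gamma/2$,
\Eqn{ric} gives
\begin{equation}
U=a^2+k(\dot S+S^2).
\label{U}
\end{equation}
Since $0<k\le1$, it follows that
\begin{equation}
k\dot S+(kS)^2\le U-a^2.
\label{sub}
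\end{equation}
For small $\varepsilon>0$ the functions $kS\pm\varepsilon$ are thus
strict subsolutions of $\dot P+P^2=U$. For large $M$, the strip
$kS+\varepsilon\le P\le M$ is then invariant forward in time, and the
strip $-M\le P\le kS-\varepsilon$ is invariant backward in time. Start a
solution from $M$ at time $-\tau$, and another from $-M$ at time $\tau$.
As $\tau\to\infty$ they converge monotonically. The limits are bounded
measurable functions $P_\pm$ on the support of $\nu$ that solve
$\dot P+P^2=U$ along every orbit.

Write $P_\pm=C\pm D$, so that $D\ge\varepsilon$ and
\begin{equation}
\dot D=-2CD,\qquad \dot C=U-C^2-D^2.
\label{CD}
\end{equation}
Averaging the derivative of $\ln D$ gives $\av C=0$. The transverse
exponents are therefore $\pm\mu-\Gamma/2$, where $\mu=\av D>0$. In
particular $\lambda=\mu-\Gamma/2$.

Equations (\ref{U}) and (\ref{CD}) yield the identity
\begin{equation}
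\frac{d}{dt}\frac{C-kS}{D}
=\frac{a^2+k(S-C)^2+(1-k)C^2}{D}-D .
\end{equation}
The left side averages to zero. We drop the non-negative term with
$C^2$, multiply by $\mu$, and use the Cauchy--Schwarz inequality
$\av D\av{(S-C)^2/D}\ge\av S^2$. The result is
$\mu^2\ge a^2\av D\av{1/D}+k\av S^2$, that is,
\begin{equation}
\lambda(\lambda+\Gamma)\ge k\lambda_0(\lambda_0+\gamma)
+a^2\big[\av D\av{1/D}-1\big].
\label{gap}
\end{equation}
Both terms on the right are non-negative, and $\lambda>-\Gamma/2$. Hence
$\lambda\ge0$. If $\lambda=0$, the bracket vanishes, so $D=\Gamma/2$
along almost every orbit. Then \Eqn{CD} gives $C=0$ and $U=\Gamma^2/4$,
whence $q\equiv0$, contrary to (\ref{nondeg}). This proves
Theorem~\ref{t1}.

Averaging Riccati equations in this manner is a classical device
\cite{hopf,deift}. Inequality (\ref{gap}) is a form of the concavity of
$\mu^2$ as a function of the potential $U$, which for non-negative
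potentials follows from a known variational formula \cite{ruess}.

\section{Distinguishing intermittent and permanent synchronization by
phase locking}
\label{sec4}

We now return to the nonlinear system with noise. We treat in turn the
general pendulum, the pendulum with constant torque, and the system
(\ref{bbs}).

\subsection{General forced pendula}
\label{sec4a}

\emph{Escape from synchrony.} Let the noiseless master follow a
$\nu$-typical orbit, and let $\eta<\eta_0$. We claim that two different
solutions $\delta_1,\delta_2$ of \Eqn{diff} with
$\delta_1(0)=\delta_2(0)$ cannot both satisfy $\Delta\le\eta$ for all
$t\ge0$.

Suppose they do. Since $\eta<\pi$, we may assume $|\delta_i|\le\eta$.
Then $\psi=e^{\Gamma t/2}(\delta_1-\delta_2)$ solves
$\ddot\psi=\tilde U\psi$ with $\tilde U\ge U-kL\eta$. We have
$\psi(0)=0$ and may take $\dot\psi(0)>0$. Put $s=kL\eta/a^2$, so that
$s<\lambda/\mu<1$ by \Eqn{eta0}, and let
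\begin{equation}
R=(1-s)P_++s\,kS.
\end{equation}
By convexity and \Eqn{sub}, $\dot R+R^2\le U-sa^2\le\tilde U$. Hence
$W=\dot\psi-R\psi$ satisfies $\dot W\ge-RW$ as long as $\psi\ge0$. It
follows that $W$ and $\psi$ are positive for all $t>0$, and that $\psi$
grows at least at the exponential rate
$\av R\ge(1-s)\mu>\Gamma/2$. Thus $\delta_1-\delta_2$ is unbounded, a
contradiction.

\emph{The limit set under noise.} Let $X_n$ be the state of the pair
just after the kick at time $nT$. Let $\zeta_n$, in the cube
$\mathcal Z=[-\sigma,\sigma]^{4\ell}$, collect the kicks of the next
period. Then $X_{n+1}=\Psi(X_n,\zeta_n)$ with $\Psi$ continuous. The
velocities are bounded because $\gamma,\Gamma>0$, so the limit points of
$X_n$ form a non-empty compact set $\mathcal L$.

Take open sets $O$ and $O'\subset\mathcal Z$, $O'\ne\emptyset$, from
countable bases. By the conditional Borel--Cantelli lemma, almost
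surely, if $X_n\in O$ infinitely often then $(X_n,\zeta_n)\in O\times
O'$ infinitely often. Hence, almost surely, every point of
$\mathcal L\times\mathcal Z$ is a limit point of $(X_n,\zeta_n)$. This
has two consequences. First,
\begin{equation}
\Psi(\mathcal L\times\mathcal Z)\subset\mathcal L .
\label{inv}
\end{equation}
Second, $\limsup\Delta$ is at least the supremum of $\Delta$ along any
noiseless trajectory that starts in $\mathcal L$.

Let $K$ be the projection of $\mathcal L$ to the cylinder of the master.
It is the limit set of the master, and it is mapped into itself for all
values of the kicks. In particular $f(K)\subset K$, and $K$ contains the
square of side $2\sigma$ centred at each point of $f(K)$. There are two
cases.

\emph{Case 1: $\B\subset K$.} Let $z\in\B$ be the initial state of a
$\nu$-typical orbit. Some point of $\mathcal L$ lies above $f^{-1}(z)$.
Apply \Eqn{inv} to it, with all kicks zero except the last two on the
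slave. We find that $\mathcal L$ contains a whole square of slave states
above $z$. Two of these have equal angles and different velocities. By
the claim above, for every $\eta<\eta_0$ one of them leads to
$\Delta>\eta$. This gives \Eqn{eta0}.

\emph{Case 2: some $z\in\B$ is not in $K$.} Choose $N$ with
$K\subset\{|\dot\theta|<N\}$, and a disc $O$ about $z$ that misses $K$.
The sets $f^{-n}(O)$ also miss $K$. As $O$ meets both $\E^+$ and $\E^-$,
for large $n$ the set $f^{-n}(O)$ contains a path from $\dot\theta<-N$
to $\dot\theta>N$. Unwind the cylinder to the plane, and let $\tilde K$
be the lift of $K$. The translates of the lifted path cross the strip
$|\dot\theta|\le N$ and avoid $\tilde K$. Hence every connected
component of $\tilde K$ is bounded.

The cube $\mathcal Z$ is connected. So all the images of a component
$\mathcal K$ after one noisy period lie in a single component
$\Lambda(\mathcal K)$. The map $\Lambda$ commutes with translation by
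$2\pi$. Each $\Lambda(\mathcal K)$ contains a square of side $2\sigma$,
and $K$ has finite area, so up to translation $\Lambda$ takes only
finitely many values. Every orbit of $\Lambda$ therefore satisfies
\begin{equation}
\mathcal K_{n+r}=\mathcal K_n+(2\pi j,0)
\end{equation}
for some integers $r\ge1$ and $j$ and all large $n$. The master does
enter $K$, because $K$ has interior points and these are limit points of
its motion. From then on it follows an orbit of $\Lambda$. Hence
$\theta_m(t)-(j/r)\Omega t$ is bounded, and the master is phase locked.
This proves Theorem~\ref{t2}.

The use of forward invariant sets for bounded noise, and their relation
to locking, follows ideas familiar from random circle maps
\cite{homburg}.

\subsection{Pendula with constant torque}

Take $g=\varepsilon\sin\theta-\gamma\omega$ with $\omega>0$ and
$\varepsilon>0$ small. Condition (\ref{nondeg}) holds. By the implicit
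function theorem there is an attracting limit cycle with
$\dot\theta=\omega+O(\varepsilon)$, of frequency $\omega_\varepsilon$
say. On it $q=\varepsilon\cos\theta$, and the Riccati equation
$\dot y+y^2+\Gamma y+kq=0$ of \Eqn{lin} has the periodic solution
\begin{equation}
y=-k\varepsilon\,
\frac{\Gamma\cos\theta+\omega\sin\theta}{\omega^2+\Gamma^2}
+O(\varepsilon^2).
\end{equation}
The CLEs are $\lambda_c=\av y$ and $-\Gamma-\av y$, where the brackets
now denote time averages on the cycle. Averaging the equation gives
$\Gamma\lambda_c=-k\av q-\av{y^2}$. For $k=1$ and $\Gamma=\gamma$ we
must have $\lambda_c=0$, since $\dot\theta$ is then a periodic solution
of \Eqn{lin}. This determines $\av q$, and we obtain
\begin{equation}
\Gamma\lambda_c=\frac{k\varepsilon^2}{2}
\Big[\frac1{\omega^2+\gamma^2}-\frac k{\omega^2+\Gamma^2}\Big]
+O(\varepsilon^3).
\label{pert}
\end{equation}
The leading term is negative for all $\omega$ if $k<0$, for large
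$\omega$ if $k>1$, and for small $\omega$ if $\Gamma^2<k\gamma^2$. Fix
such an $\omega$ and an arbitrarily small $\varepsilon$.

Both Floquet exponents of \Eqn{lin} are now negative. So there is a
multiple $\tau$ of $T$ over which the linear propagator has norm at most
$1/4$, from every point of the cycle. By continuity, near the
synchronized cycle the noiseless flow at least halves
$(\delta,\dot\delta)$ in time $\tau$, while the kicks add $O(\sigma)$.
For small $\sigma$ the master stays near its attracting cycle, and the
error stays below $\eta$ forever.

As $g$ does not depend on time, we are free to choose $T$ with
$\omega_\varepsilon/\Omega$ irrational. Almost surely there are
arbitrarily long runs of arbitrarily small kicks. During these the angle
advances by $\omega_\varepsilon t+O(1)$ in time $t$. Thus
$\theta_m-\rho\Omega t$ is unbounded for every rational $\rho$, and
Theorem~\ref{t3} follows.

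\subsection{The pendula of Baker, Blackburn and Smith}

\emph{An inverted orbit.} For the system (\ref{bbs}), put
$\theta_m=\pi+x$. Then
\begin{equation}
\ddot x+0.2\,\dot x-\sin x=1.2\cos(t/2).
\label{xeq}
\end{equation}
We use the trial function
\begin{equation}
\bar x=1.075\cos\phi+0.016\cos3\phi,\qquad\phi=t/2+\phi_0.
\end{equation}
In the Bessel expansion of $\sin(1.075\cos\phi)$, the power series give
$2J_1=0.92701\ldots$, $2J_3=0.0481\ldots$ and
$2\sum_{j\ge2}|J_{2j+1}|<0.00076$. Also
$|\cos(1.075\cos\phi)-0.75|<0.275$. By Taylor's formula,
\begin{equation}
\sin\bar x=0.927\cos\phi-(0.036-e_1)\cos3\phi+e_2,
\label{sinbar}
\end{equation}
with $|e_1|\le0.0044$ and $|e_2|\le0.0011$. At $\bar x$ the left side of
\Eqn{xeq} therefore equals
\begin{multline}
-1.19575\cos\phi-0.1075\sin\phi\\
-0.0048\sin3\phi-e_1\cos3\phi-e_2 .
\end{multline}
The first harmonic has amplitude $1.20057\ldots$, and we choose $\phi_0$
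to put it in phase with the drive. The residual in \Eqn{xeq} is then at
most $0.0006+0.0066+0.0011=0.0083$.

On $|x|\le1.11$ we have $\cos x\ge0.444$, and
$0.444\times0.019>0.0083$. Hence $\bar x-0.019$ and $\bar x+0.019$ are
ordered lower and upper solutions. Between such a pair there is a
$T$-periodic solution \cite{decoster}, so we obtain one with
\begin{equation}
|x-\bar x|\le0.019,\qquad |x|\le1.11.
\label{xbound}
\end{equation}
By the maximum principle it is the only $T$-periodic solution with
$|x|\le1.11$. Consequently $x(t+T/2)=-x(t)$.

Along this orbit \Eqn{lin} reads
$\ddot\xi+\gamma\dot\xi=k\xi\cos x$. Comparison with the constant
coefficient $0.444k$ gives the bound on $\lambda$ in Theorem~\ref{t4}.
In particular $\delta=0$ is a saddle. At $c=0.932$, where
Ref.~\cite{muru2} finds its most negative CLE, $-0.068$, the bound gives
$\lambda>0.1$.

\emph{The orbit lies in $\B$.} A state outside $\E^+\cup\E^-$ belongs to
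$f^n(\{|\dot\theta|\le G/\gamma\})$ for every $n$. The areas of these
sets tend to zero, so $\E^+\cup\E^-$ is dense. The initial state $z_*$
of our orbit thus lies in $\overline{\E^+}$ or in $\overline{\E^-}$. The
symmetry $\theta(t)\mapsto-\theta(t+T/2)$ induces a homeomorphism of the
cylinder that fixes $z_*$ and exchanges $\E^+$ with $\E^-$. Hence
$z_*\in\B$.

\emph{The bursts reach antiphase.} Let $0<k\le0.11$, and let $h$ be the
periodic solution of $\dot h+\gamma h=\sin x$. It has zero mean, and so
has a periodic primitive $H$. By \Eqns{sinbar} and (\ref{xbound}),
$\sin x$ differs from $0.927\cos\phi-0.036\cos3\phi$ by at most
$0.0245$. Put
\begin{equation}
x_1=1.075\cos\phi,\quad
h_1=\tfrac{0.927}{0.29}(0.2\cos\phi+0.5\sin\phi).
\end{equation}
Then $|x-x_1|\le0.035$ and
$|h-h_1|\le0.036/\sqrt{2.29}+0.0245/0.2<0.147$.

The quadratic form $x_1^2/2+0.22h_1^2$ in $(\cos\phi,\sin\phi)$ has
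diagonal entries $0.6677$, $0.5620$ and off-diagonal entry $0.2248$, to
four places. Its largest eigenvalue is below $0.846<0.92^2$. The errors
$(x-x_1,h-h_1)$ have size less than $0.074$ in the same norm. By the
triangle inequality $x^2/2+0.22h^2<0.994^2$, and so for every $\delta$
\begin{equation}
\beta:=\cos x-kh^2(1-\cos\delta)>0.01.
\label{beta}
\end{equation}

In terms of $u=\dot\delta+kh(1-\cos\delta)$, \Eqn{diff} becomes
\begin{subequations}
\begin{align}
\dot\delta&=u-kh(1-\cos\delta),\\
\dot u&=-(\gamma-kh\sin\delta)\,u+k\beta\sin\delta .\label{ueq}
\end{align}
\end{subequations}
Consider a non-zero solution with $|\delta|\le\eta<\pi$ for all $t\ge0$.
Then $\dot\delta$, $\ddot\delta$ and $u$ are bounded. At $\delta=0$ we
have $\dot\delta=u$, and at $u=0$ the sign of $\dot u$ is that of
$\delta$. Hence, once $\delta u\ge0$, we have $\delta u>0$ at all later
times. In any case $\delta$ and $u$ eventually keep fixed signs, and
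\begin{equation}
\frac d{dt}\big[\cot(\delta/2)-kH\big]=-\frac{u}{1-\cos\delta}
\end{equation}
shows that the bracket is eventually monotone.

If the bracket were bounded, then $|\delta|$ would stay away from zero
and $\int^\infty|u|\,dt$ would be finite. Integrating \Eqn{ueq} would
show that $\int^t\beta\sin\delta$ is bounded, which contradicts
\Eqn{beta} and $|\delta|\le\eta<\pi$. So the bracket diverges, and
$\delta\to0$. Since $\ddot\delta$ is bounded, $\dot\delta\to0$ as well.
The solution therefore lies on the stable manifold of the saddle, a set
with empty interior.

It follows that every square of slave states above $z_*$ contains a
state that leads to $\Delta>\eta$. Using $z_*$ in place of $z$ in Case~1
of \Sec{sec4a}, and letting $\eta\to\pi$, we obtain Theorem~\ref{t4}.

\section{Summary and conclusions}
\label{sec5}

We have shown that in the region (\ref{region}) permanent
synchronization of noisy pendula is possible only when the master is
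phase locked. The cause is an action minimizing measure in the Birkhoff
attractor, which no coupling in that region can stabilize. Thus a large
negative CLE cannot make the synchronization of an unlocked master
permanent, and neither can velocity coupling of any strength. Conversely,
by Theorem~\ref{t3}, a CLE close to zero does not make synchronization
intermittent. For unlocked motion, and in the sense of robustness to
noise, our results support the conclusion of Ref.~\cite{baker}. They do
not conflict with Ref.~\cite{grass}, which concerns typical orbits
without noise.

Some questions remain. We have not decided whether the master is locked
at any particular chaotic parameter values, including (\ref{bbs}). That
is a property of a single pendulum, and Theorem~\ref{t4} shows that
permanent synchronization there would require it. We have not estimated
the waiting time between bursts, which may far exceed the length of a
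simulation such as that of Ref.~\cite{muru2}. The boundary cases $c=1$
and $\Gamma^2=k\gamma^2$ are not covered. Finally, the obstruction needs
an angular coordinate, and says nothing about the Duffing oscillators and
the circuits also studied in Ref.~\cite{muru2}.

\end{document}
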